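\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\lat}{\mathbf{lat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Lattice points and invariant Hilbert schemes of the plane}
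\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a translate of a fixed segment $P$ to each cell of a partition. For generic $P$, the total number of lattice points in these translates is equidistributed with the sum of the Ehrhart function of $P$ over the parts. Letting $P$ approach a rational segment, we prove the conjecture of Gusein-Zade, Luengo and Melle-Hern\'andez on the $\Z_3$-invariant Hilbert schemes of the plane, together with an extension to all cyclic groups of the kind proposed by Johnson. We then determine the Betti numbers of $\Hilb^N(\C^2)^G$ for every finite subgroup $G$ of $\GL_2(\C)$. Their generating function is the theta function of a lattice of cores times an infinite product indexed by the conjugacy classes of $G$.
\end{abstract}

\maketitle

\section{Introduction}

This paper uses lattice point counting to compute the cohomology of the fixed locus of a finite linear group on the Hilbert scheme of points of the plane.

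Our argument has parallels with Johnson's work on simultaneous core partitions \cite{J}. There, partitions become lattice points of a rational simplex, and statistics built from floor functions become linear on the cosets of a sublattice. A cyclic symmetry controls the cosets, and the answer is then fixed by a functional equation and a few special values. Similar steps appear here for a different family of statistics. The simplex whose Ehrhart function appears in our answer is one dimensional, and the core partitions supply the special value.

\subsection{Background: Hilbert schemes and finite groups}

Let $V=\C^2$ and $\mathcal O=\C[x_1,x_2]$. We write $H_N$ for the Hilbert scheme of ideals of colength $N$ in $\mathcal O$, and $H_{N,0}$ for the projective subvariety of ideals supported at the origin. For a finite group $G\subset\GL(V)$, the fixed locus $H_N^G$ is smooth and usually disconnected.

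We write $[X]$ for the class of $X$ in the Grothendieck ring of varieties and $E(X)\in\Z[u,v]$ for its Hodge--Deligne polynomial. The symbol $\LL$ stands for both $[\mathbb A^1]$ and $E(\mathbb A^1)=uv$.

\subsubsection{Subgroups of $\SL_2$}
For the trivial group, Ellingsrud and Str\o mme \cite{ES} showed that
$$\sum_N [H_{N,0}]\,q^N=\prod_{j\geq1}\frac1{1-\LL^{j-1}q^j}.$$
For $G\subset\SL(V)$, the components of $H_N^G$ are Nakajima quiver varieties. They have the Betti numbers of Hilbert schemes of points on the minimal resolution of $V/G$, so G\"ottsche's formula \cite{Go} gives an infinite product again; see \cite{NakICM, GLM2, BFN, BG}.

\subsubsection{Other groups}
Outside $\SL(V)$ the components need not be symplectic, and that argument is lost. The following was conjectured in 2010.

\begin{conjecture}[Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM2}]\label{conj:glm}
Let $G=\Z_3$ act on $V$ by scalars. Then
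$$\sum_N [H_{N,0}^G]\,q^N=\prod_{j\geq1}\frac1{(1-\LL^{j-1}q^{3j-2})(1-\LL^{j}q^{3j-1})(1-\LL^{j-1}q^{3j})}.$$
\end{conjecture}

In lectures \cite{Jtalk}, Johnson proposed a generalization to every cyclic group. The series should be the generating function of $k$-cores, where $k=|G\cap\SL(V)|$, times one infinite product for each element of $G$, with exponents governed by Chen--Ruan cohomology. That proposal is unpublished and we report only its shape; nothing below depends on its wording. We know of no earlier proof of either conjecture.

\subsection{The product formula}

Put $\ee(x)=\exp(2\pi ix)$. Throughout the paper,
$$\Gamma=G\cap\SL(V),\qquad k=|\Gamma|,\qquad r=|G|/k.$$

\begin{definition}
If a diagonalizable operator $h$ has eigenvalues $\ee(\theta_i)$ with $0\leq\theta_i<1$, its \emph{age} is $\age(h)=\sum\theta_i$.

A \emph{$\Gamma$-core} is an isolated point of some $H_N^\Gamma$, and its \emph{size} is $N$. We let $\Theta_G(q)$ be the generating function, by size, of the $G$-invariant $\Gamma$-cores.
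\end{definition}

If $\Gamma$ is trivial then $\Theta_G=1$. If $G$ is abelian then $\Theta_G$ is the generating function of $k$-core partitions,
$$\Theta_k(q)=\prod_{n\geq1}\frac{(1-q^{kn})^k}{1-q^n}.$$
In general $\Theta_G$ is the theta function of a sublattice of a root lattice, written out in Section \ref{sec:theta}.

\begin{theorem}\label{thm:main}
For every finite subgroup $G\subset\GL(V)$,
\begin{align}
\sum_N E(H_{N,0}^G)\,q^N&=\Theta_G(q)\prod_{[h]}\ \prod_{j>\age(h)}\frac1{1-\LL^{j-1}q^{|G|(j-\age(h))}},\label{eq:main1}\\
\sum_N E(H_{N}^G)\,q^N&=\Theta_G(q)\prod_{[h]}\ \prod_{j>\age(h)}\frac1{1-\LL^{j-1+\dim V^h}q^{|G|(j-\age(h))}},\label{eq:main2}
\end{align}
where $[h]$ runs over the conjugacy classes of $G$ and $j$ runs over integers. The variety $H_N^G$ has no odd cohomology, and $b_{2i}(H_N^G)$ is the coefficient of $\LL^iq^N$ in \eqref{eq:main1}. If $G$ is abelian, both formulas hold in the Grothendieck ring.
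\end{theorem}

\begin{corollary}
Conjecture \ref{conj:glm} is true.
\end{corollary}

\begin{proof}
Here $\Gamma$ is trivial, and the three elements of $G$ have ages $0$, $2/3$ and $4/3$.
\end{proof}

\begin{example}
Let $G=S_3$ act by its reflection representation. Then $\Gamma=\Z_3$, and a reflection acts on $3$-cores by conjugating the partition. So $\Theta_G=1+q+q^5+q^8+\cdots$ counts self-conjugate $3$-cores. The three classes have ages $0$, $1/2$ and $1$, and \eqref{eq:main1} reads
$$\Theta_G(q)\prod_{j\geq1}\frac1{(1-\LL^{j-1}q^{6j})(1-\LL^{j-1}q^{6j-3})(1-\LL^{j}q^{6j})}.$$
This begins $1+q+q^3+q^4+q^5+(2+\LL)q^6$.
\end{example}

Theorem \ref{thm:main} also yields a version of G\"ottsche's formula for any finite group acting on any smooth surface (Corollary \ref{cor:surface}).

\subsection{Lattice points in a segment}

Let $P=[-\alpha,\beta]$ be a segment in $\R$. We write $\#P$ for its number of lattice points, so that $n\mapsto\#(nP)$ is its Ehrhart function. Call $P$ \emph{generic} if $1,\alpha,\beta$ are linearly independent over $\Q$.

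The \emph{arm} $a$ of a cell of a partition is the number of cells after it in its row. The \emph{leg} $l$ is the number of cells after it in its column, and the \emph{hook length} is $a+l+1$.

\begin{definition}
The \emph{segment of a cell} with arm $a$ and leg $l$ is $P+l\beta-a\alpha$. For $k\geq 1$, let $w_k(\lambda)$ be the number of cells of $\lambda$ whose hook length is divisible by $k$. Let $\lat_k^P(\lambda)$ be the sum of the numbers of lattice points in the segments of these cells.
\end{definition}

\begin{theorem}\label{thm:segment}
For generic $P$ and every $k\geq1$,
$$\sum_\lambda q^{|\lambda|}z^{w_k(\lambda)}y^{\lat_k^P(\lambda)}=\Theta_k(q)\prod_{n\geq1}\prod_{b=0}^{k-1}\frac1{1-q^{kn}z^ny^{\#(nP-b/k)}}.$$
In particular, on partitions of a given size, $\lat_1^P(\lambda)$ has the same distribution as $\sum_i\#(\lambda_iP)$.
\end{theorem}

\begin{example}
Take $P$ close to $[-0.7,0.6]$. The row $(2)$ has segments near $P$ and $[-1.4,-0.1]$, which hold $2$ lattice points in all. The column $(1,1)$ has segments near $P$ and $[-0.1,1.2]$, which hold $3$. On the other side, $\#P+\#P=2$ and $\#(2P)=3$.
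\end{example}

\subsubsection{Why Betti numbers appear}
Theorem \ref{thm:segment} fails for rational $P$, and the failure is what we want to measure. Take $P=[-1/3,1/3]$. Every translate of $P$ by a multiple of $1/3$ meets each coset of $\Z$ in $\frac13\Z$ once, so $\lat_1^P(\lambda)=|\lambda|$ for all $\lambda$.

Now enlarge $P$ slightly to a generic segment. Some of the translates slide off the lattice point they contain. The number that do so is the dimension of the Bia\l ynicki-Birula cell of $\lambda$ in $H_{N,0}^{\Z_3}$. By Theorem \ref{thm:segment}, the exponent of $\LL$ attached to $q^n$ is therefore
$$n-\#(nP)=n-2\lfloor n/3\rfloor-1,$$
as in Conjecture \ref{conj:glm}. Shrinking $P$ instead counts the interior points of $nP$ and gives the class of $H_N^{\Z_3}$.

\subsection{Earlier work}

When $\alpha$ and $\beta$ are positive and tend to $0$, the case $k=1$ of Theorem \ref{thm:segment} becomes the equidistribution theorem of Loehr and Warrington \cite{LW}. For general $k$ the same limit is the identity of Buryak, Feigin and Nakajima \cite{BFN}, proved combinatorially by Vidalis \cite{Vid}. Varying a real parameter across walls is the method of \cite{LW}. Its interpretation through torus actions is due to Haiman, and was developed by Buryak and Feigin \cite{BF}. Lemma \ref{lem:irrational} is an argument of that kind. Lemma \ref{lem:cosets} uses Glaisher's decomposition of a partition, which Walsh and Warnaar \cite{WW} applied to related statistics. Bejleri and Zaimi \cite{BZ} proved periodicity and quasipolynomiality results, as $G$ varies, for the components where $\mathcal O/I$ is a multiple of the regular representation.

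Our age-weighted products are those suggested by applying the motivic McKay correspondence \cite{Bat, DL} to one twisted sector of a symmetric product. That is how we found them, although the proofs do not use it.

Section \ref{sec:review} collects standard facts, and Section \ref{sec:count} proves Theorem \ref{thm:segment}. Theorem \ref{thm:main} is proved for abelian groups in Section \ref{sec:abelian} and in general in Section \ref{sec:general}.

\section{Segments and Cells}\label{sec:review}

Here we fix notation and recall the known results that we need.

\subsection{Segments}

For all real $A$ and $B$, set
$$\#[A,B]=\lfloor B\rfloor-\lceil A\rceil+1.$$
For $A\leq B$ this counts the integers in $[A,B]$. For $A>B$ it is minus the number of integers in $(B,A)$, in keeping with Ehrhart reciprocity. With this convention we allow any real $\alpha$ and $\beta$, and we write $\sigma=\alpha+\beta$. We have
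\begin{align}
\#[A,B]+\#[B,C]&=\#[A,C]\qquad\text{if }B\notin\Z,\label{eq:add}\\
\sum_{i=0}^{f-1}\#\left[A+\tfrac if,B+\tfrac if\right]&=\#[fA,fB].\label{eq:hermite}
\end{align}
The first is immediate. The second follows from Hermite's identity $\sum_{i=0}^{f-1}\lfloor x+i/f\rfloor=\lfloor fx\rfloor$.

\subsection{Partitions as lattice points}

Let $m_i=\lambda_i-\lambda_{i+1}$ be the number of columns of height $i$. These coordinates identify partitions with the finitely supported lattice points of the cone $m_i\geq0$, and $|\lambda|=\sum im_i$.

A \emph{$k$-core} is a partition with $w_k(\lambda)=0$. The abacus identifies $k$-cores with the lattice $\{c\in\Z^k:\sum c_i=0\}$, and the size becomes $\frac k2\sum c_i^2+\sum ic_i$; see \cite{J}. Their generating function is $\Theta_k(q)$.

\subsection{Tangent weights}

Let $\mathbb T\subset\GL(V)$ be the diagonal torus, with character lattice $\Z^2$. Its fixed points on $H_N$ are the monomial ideals $I_\lambda$ with $|\lambda|=N$. The tangent space at $I_\lambda$ has the two weights
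$$(a+1,-l)\qquad\text{and}\qquad(-a,l+1)$$
for each cell of $\lambda$ \cite{ES, NakBook}.

The characters that are trivial on the subgroup of order $k$ in $\mathbb T\cap\SL(V)$ form the lattice
$$\Lambda_k=\{\omega\in\Z^2:\omega_1\equiv\omega_2\bmod k\}.$$
The two weights of a cell lie in $\Lambda_k$ exactly when $k$ divides its hook length. Let $W_k(\lambda)$ be the multiset of the $2w_k(\lambda)$ tangent weights in $\Lambda_k$.

Write $\langle\omega\rangle=\omega_1\alpha+\omega_2\beta$. If a cell has weights $\omega,\omega'$, then its segment is $[-\langle\omega\rangle,\langle\omega'\rangle]$, and $\langle\omega\rangle+\langle\omega'\rangle=\sigma$. With $\{x\}$ denoting the fractional part, we get
\begin{equation}\label{eq:lat}
\lat_k^P(\lambda)=w_k(\lambda)+\sum_{\omega\in W_k(\lambda)}\lfloor\langle\omega\rangle\rfloor=(\sigma+1)w_k(\lambda)-\sum_{\omega\in W_k(\lambda)}\{\langle\omega\rangle\}.
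\end{equation}

\subsection{The Bia\l ynicki-Birula decomposition}

Let $K\subset\GL(V)$ have reductive Zariski closure, and let $Z$ be a connected component of $H_N^K$. Then $Z$ is smooth, and the representation of $K$ on $T_IH_N$ is the same for all $I\in Z$. Put $Z_0=Z\cap H_{N,0}$.

Choose a one-parameter subgroup of $\GL(V)$ that commutes with $K$ and has positive weights on $V$. The Hilbert--Chow morphism is proper, so every point of $Z$ has a limit as $t\to0$, and the points with a limit as $t\to\infty$ are those of $Z_0$. The components $F$ of the fixed locus in $Z$ are smooth and projective. Let $\nu^+(F)$ and $\nu^-(F)$ be the numbers of positive and negative weights on the tangent space of $Z$ at a point of $F$.

\begin{lemma}[\cite{BB}; see also \cite{HRV}]\label{lem:BB}
We have
$$[Z]=\sum_F[F]\,\LL^{\nu^+(F)},\qquad [Z_0]=\sum_F[F]\,\LL^{\nu^-(F)},$$
and $b_i(Z)=\sum_F b_{i-2\nu^-(F)}(F)$.
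\end{lemma}

In particular, the Poincar\'e polynomial of $Z$ is $E(Z_0)$ evaluated at $u=v=-t$. So the statement about Betti numbers in Theorem \ref{thm:main} follows from \eqref{eq:main1}.

A one-parameter subgroup of $\mathbb T$ with positive weights, and orthogonal to none of the tangent weights on $H_N$, fixes only the monomial ideals. For $K\subset\mathbb T$, the classes in Lemma \ref{lem:BB} are therefore polynomials in $\LL$.

\section{Counting Lattice Points}\label{sec:count}

We now prove Theorem \ref{thm:segment}. Fix $k$ and an irrational number $\beta$, and let $\alpha$ vary over $\R$. In the ring $\Z[y^{\pm1},z][[q]]$, set
$$F_\alpha=\sum_\lambda q^{|\lambda|}z^{w_k(\lambda)}y^{\lat_k^P(\lambda)},\qquad
R_\alpha=\prod_{n\geq1}\prod_{b=0}^{k-1}\frac1{1-q^{kn}z^ny^{\#(nP-b/k)}}.$$
Note that
\begin{equation}\label{eq:ehr}
\#(nP-b/k)=\lfloor n\alpha+b/k\rfloor+\lfloor n\beta-b/k\rfloor+1.
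\end{equation}
The coefficient of each power of $q$ in these series is a step function of $\alpha$ with a discrete set of jumps. We denote one-sided limits by the subscripts $\alpha+$ and $\alpha-$. The plan is to show that $F$ and $R$ jump in the same way everywhere.

\subsection{Rational endpoints}

Suppose that $\alpha$ is rational. Let $f$ be the denominator of $k\alpha$, and let $d=kf$. Thus $d$ is the least positive multiple of $k$ with $d\alpha\in\Z$. Our statistics are affine linear on each coset of the sublattice where all $m_i$ are divisible by $d$.

\begin{lemma}\label{lem:cosets}
Adding $d$ to the coordinate $m_i$ increases $|\lambda|$ by $di$, increases $w_k(\lambda)$ by $fi$, and increases $\lat_k^P(\lambda)$ by $\lfloor fi\sigma\rfloor+1$.
\end{lemma}

\begin{proof}
We insert $d$ adjacent columns of height $i$. Each old cell keeps its leg, and its arm grows by $0$ or $d$. So its hook length is unchanged modulo $k$, and its segment moves by an integer. The old cells contribute as before.

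For each $l$ with $0\leq l<i$, there are $d$ new cells with leg $l$, and their arms are consecutive integers. Those with hook length divisible by $k$ have $a=kc-l-1$, where $c$ runs over $f$ consecutive integers. This gives the claim for $w_k$. The segments of these cells are
$$[\,l\sigma-ck\alpha,\ (l+1)\sigma-ck\alpha\,].$$
The numbers $ck\alpha$ represent each element of the cyclic group $\frac1f\Z/\Z$ once. By \eqref{eq:hermite}, the $f$ cells together contribute $\#[fl\sigma,f(l+1)\sigma]$. Since $\sigma$ is irrational, \eqref{eq:add} shows that the sum over $l$ is $\#[0,fi\sigma]=\lfloor fi\sigma\rfloor+1$.
\end{proof}

\begin{lemma}\label{lem:rational}
If $\alpha$ is rational, then $F_{\alpha+}/F_{\alpha-}=R_{\alpha+}/R_{\alpha-}$.
\end{lemma}

\begin{proof}
As $\beta$ is irrational, $\langle\omega\rangle\in\Z$ forces $\omega_2=0$. The weights $\omega\in W_k(\lambda)$ with $\langle\omega\rangle\in\Z$ are therefore the weights $(a+1,0)$ of the cells with $l=0$ and $d\mid a+1$. In row $i$, the cells with $l=0$ have arms $0,\dots,m_i-1$. So there are $\sum_i\lfloor m_i/d\rfloor$ such weights. By \eqref{eq:lat}, $\lat_k^P(\lambda)$ is right continuous at $\alpha$, and its left limit is smaller by $\sum_i\lfloor m_i/d\rfloor$.

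Each coset meets the cone of partitions in a translate of a free monoid, whose apex has $0\leq m_i<d$ for all $i$. Let $C$ be the part of the sum $F_\alpha$ that comes from these apexes. Lemma \ref{lem:cosets} gives
$$F_{\alpha+}=C\prod_{i\geq1}\frac1{1-q^{di}z^{fi}y^{\lfloor fi\sigma\rfloor+1}},\qquad
F_{\alpha-}=C\prod_{i\geq1}\frac1{1-q^{di}z^{fi}y^{\lfloor fi\sigma\rfloor}}.$$

By \eqref{eq:ehr}, the factor of $R$ indexed by $(n,b)$ jumps exactly when $n\alpha+b/k\in\Z$. This happens for one value of $b$ if $f\mid n$, and for none otherwise. In that factor, the exponent of $y$ is $\lfloor n\sigma\rfloor+1$ on the right of $\alpha$ and $\lfloor n\sigma\rfloor$ on the left. Putting $n=fi$, we see that the two ratios agree.
\end{proof}

\subsection{Irrational endpoints}

\begin{lemma}\label{lem:irrational}
If $\alpha$ is irrational, then $F_{\alpha+}=F_{\alpha-}$ and $R_{\alpha+}=R_{\alpha-}$.
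\end{lemma}

\begin{proof}
The claim for $R$ is clear from \eqref{eq:ehr}. For $F$, consider the group
$$M=\{\omega\in\Lambda_k:\langle\omega\rangle\in\Z\}.$$
It contains no nonzero vector on either axis, so it has rank at most one. If it contains no tangent weight of any partition, then $F$ has no jump. Otherwise $M$ is generated by a vector $(p,-p')$ with $p,p'>0$, because the two coordinates of a tangent weight never have the same strict sign.

Let $n^+(\lambda)$ and $n^-(\lambda)$ count the positive and negative multiples of $(p,-p')$ in $W_k(\lambda)$. By \eqref{eq:lat}, the limits of $\lat_k^P(\lambda)$ at $\alpha+$ and $\alpha-$ are
$$\lat_k^P(\lambda)-n^-(\lambda)\qquad\text{and}\qquad\lat_k^P(\lambda)-n^+(\lambda).$$

Let $K\subset\mathbb T$ be the kernel of the character $(p,-p')$, and let $Z$ be a component of $H_N^K$. The representation of $K$ on $T_IH_N$ is constant along $Z$. Hence the multiset of tangent weights modulo $M$ is the same for all $I_\lambda\in Z$. Both the condition $\omega\in\Lambda_k$ and the number $\{\langle\omega\rangle\}$ depend only on $\omega$ modulo $M$. By the second formula in \eqref{eq:lat}, $w_k(\lambda)$ and $\lat_k^P(\lambda)$ are the same for all $I_\lambda\in Z$.

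The group $K$ contains all $\diag(t^{p'},t^{p})$, so every finite $K$-invariant subscheme is supported at the origin. Thus $Z=Z_0$. The tangent weights of $Z$ at $I_\lambda$ are those that lie in $M$. Lemma \ref{lem:BB}, applied to a general one-parameter subgroup of $\mathbb T$ with positive weights, gives
$$\sum_{I_\lambda\in Z}\LL^{n^+(\lambda)}=\sum_{I_\lambda\in Z}\LL^{n^-(\lambda)}.$$
So the partitions in $Z$ contribute equally to $F_{\alpha+}$ and $F_{\alpha-}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:segment}}

By Lemmas \ref{lem:rational} and \ref{lem:irrational}, the series $Q=F_{\alpha+}/R_{\alpha+}$ does not depend on $\alpha$. When $P$ is generic, no floor function jumps at $\alpha$, and $Q=F_\alpha/R_\alpha$.

Replace $\alpha$ by $\alpha+1$. The segment of every cell gains one lattice point, and $nP-b/k$ gains $n$. In both $F$ and $R$ this amounts to replacing $z$ by $zy$. Therefore
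$$Q(q,z,y)=Q(q,zy,y).$$
The coefficient of $z^w$ in $Q$ is then killed by $1-y^w$, and so it vanishes for $w>0$. At $z=0$ we have $R=1$, and only the $k$-cores survive in $F$. Hence $Q=\Theta_k(q)$. \qed

\section{Abelian Groups}\label{sec:abelian}

A finite abelian subgroup of $\GL(V)$ is diagonalizable, so in this section $G\subset\mathbb T$. An isolated point of $H_N^\Gamma$ is fixed by $\mathbb T$. The $\Gamma$-cores are therefore the ideals $I_\lambda$ with $w_k(\lambda)=0$, and $\Theta_G=\Theta_k$.

\subsection{Approaching a rational segment}

For $I\in H_N^\Gamma$, let $T_I$ denote the tangent space of $H_N^\Gamma$ at $I$, and write $\dim T_I=2w(I)$. If $g\in G$, then $w(I)$ and $\age(g|T_I)$ are constant on each component $Z$ of $H_N^G$. We call these constants $w(Z)$ and $\age_g(Z)$.

In the next statement we regard $[Z]$ and $[Z_0]$ as polynomials in an indeterminate $\LL$, of which we allow rational powers.

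\begin{proposition}\label{prop:ages}
Suppose that $g$ generates $G/\Gamma$. Then
$$\sum_{N}\sum_{Z\subset H_N^G}q^Nz^{w(Z)}\LL^{\age_g(Z)}[Z_0]=\Theta_k(q)\prod_{n\geq1}\prod_{h\in g^n\Gamma}\frac1{1-q^{kn}z^n\LL^{n-1+\age(h)}}.$$
The same holds with $[Z]$ in place of $[Z_0]$, if $\dim V^h$ is added to each exponent of $\LL$ on the right.
\end{proposition}

\begin{proof}
Write $g=\diag(\ee(\alpha),\ee(\beta))$ with $\alpha,\beta\in\Q$, and let $P=[-\alpha,\beta]$. The coset $g^n\Gamma$ consists of the elements
$$h=\diag\big(\ee(n\alpha+b/k),\ \ee(n\beta-b/k)\big),\qquad 0\leq b<k.$$
For $I_\lambda\in Z$, equations \eqref{eq:lat} and \eqref{eq:ehr} say
\begin{equation}\label{eq:ages}
\lat_k^P(\lambda)=(\sigma+1)w(Z)-\age_g(Z),\qquad \#(nP-b/k)=n\sigma+1-\age(h).
\end{equation}
The tangent weights of $Z$ at $I_\lambda$ are the $\omega\in W_k(\lambda)$ with $\langle\omega\rangle\in\Z$.

We work modulo a fixed power of $q$, so only finitely many weights occur. Choose a one-parameter subgroup $(p_1,p_2)$ with positive entries that is orthogonal to none of them. Let $\nu^\pm(\lambda)$ be the corresponding numbers in Lemma \ref{lem:BB}. Choose a short vector $\varepsilon$, pointing nearly in the direction $(p_1,p_2)$, with $1,\varepsilon_1,\varepsilon_2$ linearly independent over $\Q$. Then $(\alpha,\beta)\pm\varepsilon$ define generic segments $P_\pm$. By \eqref{eq:lat} and \eqref{eq:ehr},
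\begin{align*}
\lat_k^{P_+}(\lambda)&=\lat_k^P(\lambda)-\nu^-(\lambda), & \#(nP_+-b/k)&=\#(nP-b/k),\\
\lat_k^{P_-}(\lambda)&=\lat_k^P(\lambda)-\nu^+(\lambda), & \#(nP_--b/k)&=\#(nP-b/k)-\dim V^h.
\end{align*}
Apply Theorem \ref{thm:segment} to $P_+$ and to $P_-$. Set $y=\LL^{-1}$ and replace $z$ by $z\LL^{\sigma+1}$. The two formulas follow from \eqref{eq:ages} and Lemma \ref{lem:BB}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for abelian groups}\label{sec:reindex}

The determinant identifies $G/\Gamma$ with the group of $r$th roots of unity. Choose $g\in G$ with $\det g=\ee(-1/r)$, and choose $\alpha,\beta$ as above with $\sigma=1-1/r$.

Since $g^r\in\Gamma$, we have $\langle\omega\rangle\in\frac1r\Z$ for all $\omega\in\Lambda_k$. So the segment of a cell with hook length divisible by $k$ contains exactly $r$ consecutive points of $\frac1r\Z$. Exactly one of them is an integer. Thus $\lat_k^P(\lambda)=w_k(\lambda)$, and \eqref{eq:ages} gives
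$$\age_g(Z)=(1-1/r)\,w(Z)\qquad\text{for every }Z.$$

Setting $z=\LL^{1/r-1}$ in Proposition \ref{prop:ages} now removes all the weights on the left:
$$\sum_N[H_{N,0}^G]\,q^N=\Theta_k(q)\prod_{n\geq1}\prod_{h\in g^n\Gamma}\frac1{1-q^{kn}\LL^{n/r+\age(h)-1}}.$$
An element $h\in G$ lies in $g^n\Gamma$ exactly when $j=n/r+\age(h)$ is an integer. The condition $n\geq1$ becomes $j>\age(h)$, and $kn=|G|(j-\age(h))$. This is \eqref{eq:main1}. The second formula of the proposition gives \eqref{eq:main2} in the same way. \qed

\begin{example}
Let $G=\Z_3$ act by scalars, and take $p_1\gg p_2$. Then $\nu^-(\lambda)$ is the number of cells with $a>0$ and $a\equiv l+1\pmod 3$. So this statistic is equidistributed with $\sum_i(\lambda_i-2\lfloor\lambda_i/3\rfloor-1)$. On the partitions $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$, the first takes the values $1,2,1,0,0$ and the second takes $1,0,2,1,0$.
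\end{example}

\section{All Finite Groups}\label{sec:general}

A nonabelian group commutes only with the scalars. One parameter is enough to repeat the argument of Section \ref{sec:count}, with Proposition \ref{prop:ages} supplying the jumps. From now on we work with $E$-polynomials.

\subsection{Rotating by scalars}

Let $G$ be any finite subgroup of $\GL(V)$, and again choose $g\in G$ with $\det g=\ee(-1/r)$. For $s\in\R$ put
$$g_s=\ee(s)g,\qquad G_s=\langle\Gamma,g_s\rangle,\qquad\sigma_s=1-1/r+2s.$$
Then $G_0=G$ and $\det g_s=\ee(\sigma_s)$.

The Hilbert scheme $H_N$ has a symplectic form \cite{NakBook}, which $\GL(V)$ scales by the determinant. It restricts to a symplectic form on $H_N^\Gamma$. We keep the notation $T_I$ for the tangent space of $H_N^\Gamma$ and $2w(I)$ for its dimension. If $h$ normalizes $\Gamma$ and fixes $I$, then $h$ has determinant $(\det h)^{w(I)}$ on $T_I$. Hence
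$$\iota_s(I)=\age(g_s|T_I)-\sigma_sw(I)$$
is a locally constant integer on $H_N^{G_s}$.

At $s=0$ it vanishes. Indeed, $g^r\in\Gamma$, so the eigenvalues of $g$ on $T_I$ are $\ee(\theta)$ with $\theta\in\{0,1/r,\dots,1-1/r\}$. The symplectic form pairs the eigenspaces for $\theta$ and $1-1/r-\theta$. So the $2w(I)$ values of $\theta$ add up to $(1-1/r)w(I)$.

Summing over all $N$ and all components $Z$ of $H_N^{G_s}$, define
$$A_s=\sum q^Nz^{w(Z)}\LL^{\iota_s(Z)}E(Z_0),\qquad B_s=\sum q^Nz^{w(Z)}\LL^{\iota_s(Z)}E(Z).$$
At $s=0$ and $z=1$ these are the left sides of \eqref{eq:main1} and \eqref{eq:main2}.

\begin{lemma}\label{lem:step}
There is a series $C_s$, whose coefficients are step functions of $s$ with discrete sets of jumps, such that
$$A_s=C_{s+},\qquad B_s=C_{s-},\qquad C_{s+1}(q,z)=C_s(q,z\LL^{-2}),\qquad C_s(q,0)=\Theta_G(q).$$
\end{lemma}

\begin{proof}
The fixed locus of the scalars in $H_N^{G_s}$ does not depend on $s$. Summing over all $N$ and over its components $F$, set
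$$C_s=\sum q^Nz^{w(F)}\LL^{\iota_s(F)}E(F).$$
For $I\in F$, diagonalize $g$ and the scalars together on $T_I$. Let $g$ have eigenvalues $\ee(\theta_i)$ with $0\leq\theta_i<1$, and let the scalars have weights $\mu_i\in\Z$. We showed that $\sum\theta_i=(1-1/r)w(F)$. Also $\sum\mu_i=2w(F)$, because the scalar $t$ has determinant $t^2$ on $V$. It follows that
$$\iota_s(F)=-\sum_i\lfloor\theta_i+\mu_is\rfloor.$$
In particular, $\iota_{s+1}(F)=\iota_s(F)-2w(F)$.

The tangent space of $H_N^{G_s}$ is spanned by the eigenvectors with $\theta_i+\mu_is\in\Z$. Therefore $\iota_{s+}(F)=\iota_s(F)+\nu^-(F)$ and $\iota_{s-}(F)=\iota_s(F)+\nu^+(F)$. Lemma \ref{lem:BB} gives the first two identities.

Finally, an isolated point of $H_N^\Gamma$ is fixed by the scalars. So the components $F$ with $w(F)=0$ are exactly the $G$-invariant $\Gamma$-cores.
\end{proof}

\subsubsection{The candidate product}
For $n\geq1$ and $h\in g_s^n\Gamma$, define the monomial
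$$M_s(n,h)=q^{kn}z^n\LL^{n-1+\age(h)-n\sigma_s},$$
and set
$$\Pi_s=\prod_{n\geq1}\ \prod_{[h]\subset g_s^n\Gamma}\frac1{1-M_s(n,h)},$$
where $[h]$ runs over $G_s$-conjugacy classes. These classes are the $G$-conjugacy classes in $g^n\Gamma$, multiplied by the scalar $\ee(ns)$.

Suppose $h=\ee(ns)h'$, where $h'$ has eigenvalues $\ee(\theta_1),\ee(\theta_2)$ with $0\leq\theta_i<1$. Then the exponent of $\LL$ in $M_s(n,h)$ is
$$n/r+\age(h')-1-\lfloor\theta_1+ns\rfloor-\lfloor\theta_2+ns\rfloor.$$
So $\Pi_{s+}=\Pi_s$ and $\Pi_{s+1}(q,z)=\Pi_s(q,z\LL^{-2})$. Moreover
\begin{equation}\label{eq:Pijump}
\frac{\Pi_{s-}}{\Pi_{s+}}=\prod_{n\geq1}\ \prod_{[h]\subset g_s^n\Gamma}\frac{1-M_s(n,h)}{1-\LL^{\dim V^h}M_s(n,h)}.
\end{equation}

\subsection{The jumps}

For a monomial $M$ and a variety $X$ with $E(X)=\sum e_{ij}u^iv^j$, write
$$(1-M)^{-E(X)}=\prod_{i,j}(1-u^iv^jM)^{-e_{ij}}.$$
We use the following facts from \cite{Cheah, GLM1}. Suppose a graded variety of labels has generating function $D=\prod_M(1-M)^{-1}$, where the constant term $1$ stands for the absence of a label. Then finite sets of distinct labelled points of $X$ have generating function
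$$D^{E(X)}=\prod_M(1-M)^{-E(X)}.$$
For a smooth quasiprojective surface $X$, the Hilbert schemes of $X$ have the generating function obtained by taking the $H_{N,0}$ as labels. The first rule also applies when labels carry additive weights that are powers of $\LL$: record the weight by an extra variable, and then set that variable equal to $uv$.

\begin{lemma}\label{lem:jump}
For every $s$, we have $B_s/A_s=\Pi_{s-}/\Pi_{s+}$.
\end{lemma}

\begin{proof}
If $s$ is irrational, then $G_s$ contains a scalar of infinite order. Every finite invariant subscheme is supported at $0$, and no element of $g_s^n\Gamma$ has eigenvalue $1$. Both sides equal $1$.

Let $s$ be rational, so that $G_s$ is finite. An invariant subscheme is the disjoint union of pieces, each supported on one orbit. The space $T_I$ is the direct sum of the corresponding spaces for the pieces, so $N$, $w$ and $\iota_s$ are additive. Hence $B_s/A_s$ is the weighted generating function of the invariant subschemes of $V\setminus0$.

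\emph{One orbit.} Let $p\neq0$. Its stabilizer meets $\SL(V)$ trivially. Let $d$ be the least positive integer with $g_s^dp\in\Gamma p$, and let $\tau$ be the unique element of $g_s^d\Gamma$ that fixes $p$. The coset $g_s^n\Gamma$ contains an element fixing $p$ exactly when $d\mid n$, and that element is $\tau^{n/d}$. In particular, $\tau$ generates the stabilizer.

An invariant subscheme supported on the orbit of $p$ is determined by a $\tau$-invariant subscheme at $p$. Let the latter have length $m$, and let $U$ be the tangent space of $H_m$ at it. Then $N=kdm$ and $w=dm$. The space $T_I$ is a sum of $d$ copies of $U$, which $g_s$ permutes cyclically, with $g_s^d$ acting as $\tau$. An eigenvalue $\ee(\theta)$ of $\tau$, with $0\leq\theta<1$, gives the eigenvalues $\ee((\theta+i)/d)$ of $g_s$ for $0\leq i<d$. Since $\dim U=2m$,
$$\iota_s=\age(\tau|U)+(d-1)m-dm\sigma_s.$$
Apply Proposition \ref{prop:ages} to the group $\langle\tau\rangle$, for which the subgroup of determinant one is trivial. Replace its variable $q$ by $q^{kd}z^d\LL^{d-1-d\sigma_s}$, and its variable $z$ by $1$. The subschemes supported on the orbit of $p$ then have generating function
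$$D_p=\prod_{m\geq1}\frac1{1-M_s(dm,\tau^m)}=\prod_{n\geq1}\ \prod_{h\in g_s^n\Gamma,\ hp=p}\frac1{1-M_s(n,h)}.$$

\emph{One stratum.} Divide $(V\setminus0)/G_s$ into the image of the free locus and the images of the punctured mirrors, a mirror being the line fixed by a reflection in $G_s$. The series $D_p$ is constant on each stratum $X$. We claim that the subschemes supported over $X$ have generating function $D_p^{E(X)}$.

Over the free locus, invariant subschemes are subschemes of the smooth surface $X$, and their weight depends only on their length. The claim is then the formula for Hilbert schemes recalled above.

For a mirror, let $K$ be its setwise stabilizer, and let $\rho$ be the order of $\tau$. The subschemes in question correspond to $K$-invariant subschemes supported on the punctured mirror. Choose coordinates in which $K$ is diagonal and the mirror is $x_2=0$. A $\tau$-invariant ideal of $\C[x_1^{\pm1},x_2]$ has the form $\bigoplus_{i=0}^{\rho-1}x_2^iJ_i$, for ideals $J_i$ of $\C[x_1^{\pm1},x_2^\rho]$ with
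$$x_2^\rho J_{\rho-1}\subset J_0\subset J_1\subset\dots\subset J_{\rho-1}.$$
It is $K$-invariant exactly when every $J_i$ is. The group $K/\langle\tau\rangle$ acts freely on the spectrum of $\C[x_1^{\pm1},x_2^\rho]$. Its ring of invariants is $\C[\xi^{\pm1},\eta]$, where $\xi$ is a power of $x_1$ and $\eta=x_1^cx_2^\rho$ for some integer $c$. The chain therefore descends to a chain of the same form in $\C[\xi^{\pm1},\eta]$, that is, to a $\Z_\rho$-invariant ideal of $\C[\xi^{\pm1},\eta^{1/\rho}]$.

Near a point of the mirror, $(\xi,\eta^{1/\rho})$ are $\tau$-equivariant analytic coordinates. So this correspondence preserves $m$ and $\age(\tau|U)$ at each point of the support. Translation in $\xi$ identifies the punctual invariant subschemes at all points of $X\cong\C^*$. Our subschemes are thus labelled configurations in $X$, which proves the claim.

\emph{All strata.} Fix $n$. A nonzero vector is fixed by at most one element of $g_s^n\Gamma$. The strata on which some element of the class $[h]\subset g_s^n\Gamma$ has a fixed point therefore make up $(V^h\setminus0)/Z(h)$, where $Z(h)$ is the centralizer in $G_s$. A finite linear group acts trivially on the compactly supported cohomology of $V^h$, so this quotient has $E$-polynomial $\LL^{\dim V^h}-1$. Multiplying over the strata gives
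$$\frac{B_s}{A_s}=\prod_{n\geq1}\ \prod_{[h]\subset g_s^n\Gamma}\big(1-M_s(n,h)\big)^{-(\LL^{\dim V^h}-1)},$$
which is \eqref{eq:Pijump}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:step} and \ref{lem:jump} give $C_{s-}/\Pi_{s-}=C_{s+}/\Pi_{s+}$ for every $s$. The common value is therefore a series $Q(q,z)$ that does not depend on $s$. Comparing $s$ with $s+1$ gives $Q(q,z)=Q(q,z\LL^{-2})$, so $Q$ does not depend on $z$. Setting $z=0$ gives $Q=\Theta_G(q)$. Thus
$$A_0=\Theta_G\,\Pi_{0+},\qquad B_0=\Theta_G\,\Pi_{0-}.$$
Set $z=1$ and put $j=n/r+\age(h)$, as in Section \ref{sec:reindex}. These identities become \eqref{eq:main1} and \eqref{eq:main2}. \qed

\subsection{The lattice of cores}\label{sec:theta}

It remains to make $\Theta_G$ explicit. Suppose $\Gamma$ is nontrivial, and let $\chi_0,\chi_1,\dots$ be its irreducible representations, with $\chi_0$ trivial. Let $(\cdot,\cdot)$ be the affine Cartan form of the McKay graph on the representation ring of $\Gamma$. The regular representation $\delta$ spans its radical.

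The ideals $I$ with $\mathcal O/I\cong\mathbf v=\sum v_i\chi_i$ form a quiver variety. It is nonempty exactly when $2v_0-(\mathbf v,\mathbf v)\geq0$, and it is then connected of that dimension \cite{NakICM, CB, BG}.

Write $\mathbf v=v_0\delta+c$, with $c$ in the finite root lattice $\Lambda=\bigoplus_{i>0}\Z\chi_i$. The variety is a point exactly when $v_0=(c,c)/2$. So, as with the abacus, the $\Gamma$-cores form a lattice and their size is a quadratic function. The group $G$ acts on $\Lambda$ by permuting the $\chi_i$, and
$$\Theta_G(q)=\sum_{c\in\Lambda^G}q^{\frac k2(c,c)+\sum_ic_i\dim\chi_i}.$$

\subsection{Other surfaces}

Let a finite group $G$ act faithfully on a connected smooth quasiprojective surface $S$. We regard each stabilizer $G_x$ as a subgroup of $\GL(T_xS)$. Only finitely many $x$ have $\Theta_{G_x}\neq1$. Let $\mathcal I$ be the set of connected components of $\coprod_{[h]}S^h/Z(h)$. For $Y\in\mathcal I$, let $\age(Y)$ be the age of $h$ on $T_xS$ at a point $x$ over $Y$.

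\begin{corollary}\label{cor:surface}
We have
$$\sum_NE\big(\Hilb^N(S)^G\big)q^N=\prod_{x\in S/G}\Theta_{G_x}\big(q^{[G:G_x]}\big)\prod_{Y\in\mathcal I}\ \prod_{j>\age(Y)}\Big(1-\LL^{j-1}q^{|G|(j-\age(Y))}\Big)^{-E(Y)}.$$
\end{corollary}

\begin{proof}
Stratify $S/G$ by the isomorphism type of the pair $(G_x,T_xS)$. By the reduction to local series in \cite{GLM2}, the left side is a product over the strata $X$. The factor of $X$ is the series \eqref{eq:main1} for $G_x$, evaluated at $q^{[G:G_x]}$ and raised to the power $E(X)$.

The fibre of $\coprod_{Y\in\mathcal I}Y\to S/G$ over $x$ is the set of conjugacy classes of $G_x$. On a stratum of positive dimension, $G_x$ is trivial or is generated by one reflection. Its elements then have distinct ages, so the covering is trivial over that stratum. Collecting the factors gives the formula.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} sums over all components of $H_N^G$. It does not give the Betti numbers of the locus on which $\mathcal O/I$ is a prescribed representation of $G$. For nonabelian $G$, our argument divides by $1-\LL^{2w}$, and we claim the formulas only for $E$-polynomials and Betti numbers.
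\end{remark}

\end{document}
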